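\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\afcn}{\dot{\chi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zon}{\mathcal{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\DeclareMathOperator{\spn}{span}

\title{$2\times n$ GRIDS NEED $\Theta(\log_k\log n)$ COLOURS\\ TO AVOID $k$-ANAGRAMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge 2$, we show that $\Theta(1+\log_k\log n)$ vertex colours are necessary and sufficient to keep abelian $k$th powers off the paths of the $2\times n$ grid. The leading constant tends to $1$ as $k$ grows. The lower bound answers a question of Wilson and Wood. We also find the growth rate for every $k$ and every pathwidth $p\ge2$: it is $\log\log n$ if $p\le k$ and $\log n$ if $p>k$.
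\end{abstract}

\section{Introduction}

For an integer $k\ge2$, a \emph{$k$-anagram}, or abelian $k$th power, is a string $w_1\cdots w_k$ in which the non-empty strings $w_1,\ldots,w_k$ are permutations of one another. Every $(k+1)$-anagram begins with a $k$-anagram, so $k$-anagrams become easier to avoid as $k$ grows.

In strings, a few letters are enough. Answering a question of Erd\H{o}s \cite{erdos}, Ker\"anen \cite{keranen} found an infinite string on four letters with no $2$-anagram. Dekking \cite{dekking} had earlier avoided $3$-anagrams with three letters and $4$-anagrams with two.

A vertex colouring of a graph $G$ is \emph{$k$-anagram-free} if there is no path whose colours spell a $k$-anagram. The least number of colours in such a colouring is the \emph{$k$-anagram-free chromatic number} $\afcn_k(G)$, introduced by Wilson and Wood \cite{ww}. Thus $\afcn_2(G)\ge\afcn_3(G)\ge\cdots$.

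Most earlier work concerns $k=2$. The parameter $\afcn_2$ is unbounded on trees \cite{kls,ww}, but is at most $4p+1$ on trees of pathwidth $p$ \cite{ww}. Carmi, Dujmovi\'c, and Morin \cite{cdm} found $n$-vertex graphs of pathwidth $3$ with $\afcn_2\in\Omega(\log n)$. Bazarghani, Carmi, Dujmovi\'c, and Morin \cite{bcdm} then reached pathwidth $2$ by proving that $\afcn_2(G_n)\to\infty$, where $G_n$ is the $2\times n$ grid. Their proof gives no rate of growth.

Lower bounds for $k=2$ need not survive for larger $k$. For example, every tree $T$ has $\afcn_4(T)\le4$ \cite{ww}. Wilson and Wood showed that $\afcn_k$ is unbounded on graphs of maximum degree $k+1$, and left open whether this holds with a degree bound independent of $k$ \cite[Section~1.3 of the July 2016 preprint]{ww}. We extend the theorem of \cite{bcdm} to every $k$, with a nearly exact bound on the length of the grid.

\begin{thm}\label{main}
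There is an absolute constant $C$ such that, for all integers $k,c\ge2$:
\begin{enumerate}
\item[(a)] if $n\ge k^{(Ck)^{c-1}}$, then $G_n$ has no $k$-anagram-free vertex $c$-colouring;
\item[(b)] if $k\ge C$ and $n\le k^{(k/C)^{c-1}}$, then $G_n$ has a $k$-anagram-free vertex $c$-colouring.
\end{enumerate}
\end{thm}

So every $\afcn_k$ is unbounded on outerplanar graphs of pathwidth $2$ and maximum degree $3$. Neither number can be lowered, since five colours suffice for pathwidth $1$ and for maximum degree $2$ \cite{ww}. For $n>k>C$, Theorem~\ref{main} gives
\[
1+\frac{\log\log_k n}{\log k+\log C}<\afcn_k(G_n)<2+\frac{\log\log_k n}{\log k-\log C}\enspace,
\]
where $\log:=\log_2$. Our second result shows that, up to a constant factor, no graph of pathwidth $2$ needs more colours than a grid of the same size. It also locates the pathwidth at which the rate changes.

\begin{thm}\label{pathwidth}
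Let $k,p\ge2$ and $n\ge4$. The maximum of $\afcn_k(G)$ over all graphs $G$ with at most $n$ vertices and pathwidth at most $p$ is
\[
\Theta_p(1+\log_k\log n)\quad\text{if $p\le k$},\qquad\text{and}\qquad\Theta_p(\log n)\quad\text{if $p>k$}.
\]
The implied constants depend only on $p$.
\end{thm}

Section~\ref{strings} states a key lemma about strings and explains its role. Sections~\ref{grids} and~\ref{widths} prove Theorems~\ref{main} and~\ref{pathwidth}. Section~\ref{keyproof} proves the key lemma, and Section~\ref{reflections} discusses what remains open.

\section{Balance in Strings}\label{strings}

Let $e_1,\ldots,e_c$ be the standard basis of $\R^c$. The \emph{histogram} of a set of coloured vertices is the vector whose $a$th coordinate counts the vertices of colour $a$. A vector is \emph{short} if it has the form $\pm e_a\pm e_b$, where $a=b$ is allowed. Let $\Sigma_c$ be the alphabet of pairs $(x,y)$ of short vectors with $x\neq0$.

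Fix a string $(x_1,y_1),\ldots,(x_n,y_n)$ over $\Sigma_c$. For a non-empty interval $I\subseteq\{1,\ldots,n\}$, let $\spn(I)$ be the real span of $\{x_i,y_i:i\in I\}$. Its dimension is the \emph{rank} of $I$. An interval $I$ of rank $r$ is \emph{$\epsilon$-uniform} if $\epsilon^r|I|\ge1$ and every subinterval of length at least $\epsilon^r|I|$ has rank $r$. Define
\[
z(I):=\sum_{i\in I}\left(\tfrac7{12}x_i-\tfrac{23}{24}y_i\right)
\qquad\text{and}\qquad
\zon(I):=\Big\{\sum_{i\in I}(\lambda_ix_i+\mu_iy_i):\lambda_i,\mu_i\in[-1,1]\Big\}\enspace.
\]

\begin{lem}\label{key}
For each $\epsilon\in(0,1/2]$ there exists $C_0$ with the following property. Let $c\ge2$, let $k\ge2$ be a power of $2$, and take a string over $\Sigma_c$ of length at least $k^{(C_0k)^{c-1}}$ in which every interval of length $2k$ has rank at least $2$. Then there are consecutive intervals $I_1,\ldots,I_k$ of even length such that
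\begin{enumerate}
\item[(B1)] $I_1,\ldots,I_k$ are $\epsilon$-uniform and have the same span; and
\item[(B2)] $z(I_1)\in z(I_j)+\epsilon\zon(I_j)$ for each $j\in\{1,\ldots,k\}$.
\end{enumerate}
\end{lem}

We prove Lemma~\ref{key} in Section~\ref{keyproof}. In its application, $z(I)$ approximates the histogram of a path that crosses the columns in $I$ and takes a fixed proportion of the available detours. Changing the detours reaches every suitable integer point near $z(I)+\epsilon\zon(I)$. By (B2), one histogram can then be reached in all $k$ intervals.

The plan of finding an approximate anagram and repairing it locally comes from \cite{bcdm}, and uniformity replaces the periodicity condition used there. Here the error is measured against $\zon(I)$, rather than letter by letter. This makes the required length depend on the dimension $c$ instead of the size of the alphabet.

The next lemma reduces (B2) to finitely many inequalities. For $\xi\in\R^c$, let $\|\xi\|_I:=\sum_{i\in I}(|\xi\cdot x_i|+|\xi\cdot y_i|)$. A \emph{sign vector} is an element of $\{-1,0,1\}^c$.

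\begin{lem}\label{signs}
If $u\in\R^c$ satisfies $\sigma\cdot u\le\epsilon\|\sigma\|_I$ for every sign vector $\sigma$, then $u\in\epsilon\zon(I)$.
\end{lem}

\begin{proof}
The set $\zon(I)$ is compact and convex, and $\|\xi\|_I=\max\{\xi\cdot v:v\in\zon(I)\}$. It therefore suffices to show that $\xi\cdot u\le\epsilon\|\xi\|_I$ for every $\xi\in\R^c$.

For $t>0$, let $f_t(\alpha)$ be the sign of $\alpha$ if $|\alpha|>t$, and $0$ otherwise. Applying $f_t$ to each coordinate of $\xi$ gives a sign vector $\sigma^t$, and $\xi=\int_0^\infty\sigma^t\,dt$. Let $v$ be short. Since $f_t$ is odd, there are reals $\alpha,\beta$ with $\sigma^t\cdot v=f_t(\alpha)-f_t(\beta)$ for all $t$. Since $f_t$ is non-decreasing, this quantity is non-negative for all $t$ or non-positive for all $t$. Hence $\int_0^\infty|\sigma^t\cdot v|\,dt=|\xi\cdot v|$. Now integrate $\sigma^t\cdot u\le\epsilon\|\sigma^t\|_I$ over $t$.
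\end{proof}

\section{Proof of Theorem~\ref{main}}\label{grids}

We start with part (a). Let $G_n$ have top row $a_1,\ldots,a_n$ and bottom row $b_1,\ldots,b_n$, and fix a colouring $\phi:V(G_n)\to\{1,\ldots,c\}$. Write $\va_i:=e_{\phi(a_i)}$ and $\vb_i:=e_{\phi(b_i)}$. Define a string of length $n-1$ over $\Sigma_c$ by
\[
x_i:=\vb_i+\vb_{i+1},\qquad y_i:=\vb_{i+1}-\va_i\enspace.
\]
Let $\Lambda(I)$ be the group of integer vectors in $\spn(I)$ with even coordinate sum. It contains $x_i$ and $y_i$ for each $i\in I$. The \emph{comb} of $I$ is the tree with edges $b_ib_{i+1}$ and $a_ib_i$, for $i\in I$. These edges have histograms $x_i$ and $x_i-y_i$.

\begin{lem}\label{lattice}
Let $I$ have rank $r$. Then its comb uses at most $r+1$ colours, and each $v\in\Lambda(I)$ can be written as $\sum_{i\in I}(\lambda_ix_i+\mu_iy_i)$ with integers satisfying $\sum_{i\in I}(|\lambda_i|+|\mu_i|)\le3(r+1)\|v\|_1$.
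\end{lem}

\begin{proof}
Identifying the comb's vertices of equal colour gives a connected graph $H$, possibly with loops. Associate the vector $e_a+e_b$ with each edge $ab$ of $H$. These vectors span $\spn(I)$. Those of a spanning tree are linearly independent, so $|V(H)|\le r+1$.

Root a spanning tree at a vertex $o$, chosen on an odd cycle if $H$ has one. (A loop is an odd cycle.) Work from the leaves towards $o$, clearing each coordinate of $v$ by subtracting a multiple of the edge to the parent. No step increases the $\ell_1$-norm or leaves $\Lambda(I)$. So each coefficient has absolute value at most $\|v\|_1$, and what remains is $\mu e_o\in\Lambda(I)$, with $\mu$ even and $|\mu|\le\|v\|_1$.

If $H$ is bipartite, the $\pm1$ vector of its bipartition is orthogonal to $\spn(I)$, so $\mu=0$. Otherwise $2e_o$ is an alternating sum of the edges of the odd cycle. Thus $v$ is an integer combination of edges whose coefficients have total absolute value at most $\frac32(r+1)\|v\|_1$. Each edge vector is some $x_i$ or $x_i-y_i$, and the result follows.
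\end{proof}

To place disjoint detours we use a theorem of Haxell \cite{haxell}: if the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into sets of size at least $2\Delta$, then some independent set contains one vertex from each set.

\begin{lem}\label{route}
Let $\epsilon:=2^{-21}$ and let $I$ be an $\epsilon$-uniform interval of even length and rank $r$. Let $g\in\Lambda(I)$ be within $\ell_1$-distance $2r$ of $z(I)+\epsilon\zon(I)$. Then there is a path from $a_{\min I}$ to $a_{\max I}$ that uses only columns in $I$ and has histogram $g$.
\end{lem}

\begin{proof}
Shift indices so that $I=\{1,\ldots,L\}$, and let $m:=r+1$. The top row of $I$ has histogram
\begin{equation}\label{top}
g_0:=\sum_{i\in I}\va_i=\sum_{i\in I}\left(\tfrac12x_i-y_i\right)+\tfrac12(\vb_{L+1}-\vb_1)\enspace.
\end{equation}
Since $L$ is even and $\va_i+\va_{i+1}=x_{i+1}-y_i-y_{i+1}$, we have $g_0\in\Lambda(I)$.

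Call each $i\in\{2,\ldots,L-1\}$ a \emph{site}, of \emph{type} $(x_{i-1},y_i)$. At site $i$, the subpath $a_{i-1}a_ia_{i+1}$ of the top row can be replaced by one of two detours:
\[
a_{i-1}b_{i-1}b_ia_ia_{i+1}\qquad\text{or}\qquad a_{i-1}b_{i-1}b_ib_{i+1}a_{i+1}\enspace.
\]
The first adds $x_{i-1}$ to the histogram and the second adds $x_{i-1}+y_i$.

By Lemma~\ref{lattice}, at most $m^4$ types occur. Let $n_\tau$ be the number of sites of type $\tau=(x_\tau,y_\tau)$, and form $\lfloor n_\tau/8\rfloor$ disjoint groups of eight of them. Join two sites if they differ by at most $2$. Haxell's theorem, with $\Delta=4$, selects one site from each group so that detours at different selected sites use disjoint columns. It therefore suffices to find integers $\alpha_\tau,\beta_\tau$ such that
\begin{gather}
g=g_0+\sum_\tau(\alpha_\tau x_\tau+\beta_\tau y_\tau)\enspace,\label{target}\\
0\le\beta_\tau\le\alpha_\tau\le n_\tau/8\quad\text{for each $\tau$.}\label{room}
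\end{gather}
Indeed, we can then take the first detour at $\alpha_\tau-\beta_\tau$ selected sites of type $\tau$ and the second at $\beta_\tau$ others. Note that \eqref{room} holds for $\tau$ whenever
\begin{equation}\label{slack}
|\alpha_\tau-n_\tau/12|\le n_\tau/48\qquad\text{and}\qquad|\beta_\tau-n_\tau/24|\le n_\tau/48\enspace.
\end{equation}

We first satisfy \eqref{target} approximately. By \eqref{top} and the hypothesis, $g-g_0$ is within $\ell_1$-distance $2r+1$ of a vector
\[
\sum_{i\in I}\left((\tfrac1{12}+\lambda_i)x_i+(\tfrac1{24}+\mu_i)y_i\right)\qquad\text{with }|\lambda_i|,|\mu_i|\le\epsilon\enspace.
\]
Discard the terms in $x_{L-1},x_L,y_1,y_L$, which have total norm at most $1$, and collect the other terms by type. This gives real coefficients $\alpha_\tau,\beta_\tau$ within $\epsilon n_\tau$ of $n_\tau/12$ and $n_\tau/24$, respectively. They satisfy \eqref{room}, and they still do after we round them all down. The two sides of \eqref{target} now differ by a vector $v\in\Lambda(I)$ with $\|v\|_1\le2r+2+4m^4\le5m^4$.

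We remove this error using only common types. Call a site \emph{rare} if its type $\tau$ has $n_\tau<1000m^5$. There are fewer than $R:=1000m^9$ rare sites, so some run of at least $L/R-2$ consecutive sites has no rare site. Let $J$ be this run without its last site. Since $m\le2^r$, we have $4R\le\epsilon^{-r}$, and so
\[
|J|\ge L/R-3\ge4\epsilon^rL-3\ge\epsilon^rL\enspace.
\]
Uniformity gives $\Lambda(J)=\Lambda(I)$. For $i\in J$, the vector $x_i$ belongs to the type of site $i+1$ and $y_i$ belongs to the type of site $i$. Neither site is rare. By Lemma~\ref{lattice} applied to $J$, we can thus make \eqref{target} exact by changing only coefficients of types with $n_\tau\ge1000m^5$, each by an integer of absolute value at most $15m^5$. These types satisfy \eqref{slack}, because $\epsilon n_\tau+1+15m^5\le n_\tau/48$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $C_0$ from Lemma~\ref{key} with $\epsilon=2^{-21}$. Suppose first that $k$ is a power of $2$ and that $n-1\ge k^{(C_0k)^{c-1}}$. If some interval $I$ of length $2k$ has rank $1$, then the vectors $x_i$, $i\in I$, are equal, since each has coordinate sum $2$. The bottom row of $I$ is then a $k$-anagram.

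Otherwise Lemma~\ref{key} gives intervals $I_1,\ldots,I_k$ with a common span, of dimension $r$ say. Express $z(I_1)$ in a basis chosen from $\{x_i,y_i:i\in I_1\}$ and round the coefficients down. The resulting vector $g$ lies in every $\Lambda(I_j)$ and has $\|g-z(I_1)\|_1\le2r$. By (B2) and Lemma~\ref{route}, each $I_j$ is crossed by a path with histogram $g$. Edges of the top row join these paths into a $k$-anagram.

For general $k$, apply this to the power of $2$ in $[k,2k)$. The constant $C=6C_0$ suffices.
\end{proof}

We prove part (b) in a form that also serves for Theorem~\ref{pathwidth}. A \emph{$p$-column system} in a graph is a sequence $Z_1,\ldots,Z_n$ of disjoint vertex sets, each of size at most $p$, such that the \emph{range} $\{x:Z_x\cap V(P)\ne\emptyset\}$ of every path $P$ is an interval. Let $Z:=\bigcup_xZ_x$. Given a colouring of $Z$, a path is \emph{$k$-bad} if it meets $Z$ and splits into $k$ subpaths, its \emph{parts}, whose intersections with $Z$ have equal histograms. The colouring is \emph{$k$-safe} if no path is $k$-bad.

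The columns of $G_n$ form a $2$-column system, so the next lemma implies Theorem~\ref{main}(b). In its proof each colour, apart from one background colour, is responsible for a range of scales. At those scales its density varies too much for a path to be bad.

\begin{lem}\label{largek}
Let $R:=100p^2$, $k\ge R^3$, and $c\ge2$. Every $p$-column system with $n\le k^{(k/R^3)^{c-1}}$ columns has a $k$-safe $c$-colouring.
\end{lem}

\begin{proof}
Let $\rho:=3R/k$, $n_0:=k$, and $n_i:=n_{i-1}^{k/(48R^2)}$. Then
\[
n\le n_{c-1},\qquad n_{i-1}\ge k^i,\qquad n_i^{8\rho R}=\sqrt{n_{i-1}}\enspace.
\]
All real intervals below have the form $[u,v)$, and $|[u,v)|:=v-u$.

Fix $i\in\{1,\ldots,c-1\}$. Tile $[0,\infty)$ by intervals of length $n_i$ and make each the root of a ternary tree. A node $J$ with $|J|>1$ is divided into three children of relative lengths $(1-\rho)/2$, $\rho$, $(1-\rho)/2$. Each tree has height at most $2\log n_i$.

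Each node $J$ has a sign $s(J)\in\{-1,1\}$ and a weight $f(J)$. Roots have sign $1$ and weight $2^{-i}R^{-1}n_i^{-4\rho R}$. The middle child of $J$ has sign $-s(J)$ and weight $R^{s(J)}f(J)$. The outer children have sign $s(J)$ and weight $f(J)(1-\rho R^{s(J)})/(1-\rho)$. Let $f:[0,\infty)\to\R$ take on each leaf the weight of that leaf. The average of $f$ over any node $J$ is then $f(J)$.

Along a path from a root, the factors contributed by middle children alternate between $R$ and $1/R$, so their product is $1$ or $R$. Each outer child contributes a factor between $2^{-2\rho R}$ and $2^{2\rho R}$. Hence
\begin{equation}\label{density}
\frac{1}{2^iR\sqrt{n_{i-1}}}\le f\le 2^{-i}\enspace.
\end{equation}
Let $F(x):=\int_0^xf$. Let $X_i$ be the set of positive integers $x\equiv2^{i-1}\pmod{2^i}$ for which $\lfloor F(x+2^i)\rfloor>\lfloor F(x)\rfloor$. By \eqref{density}, these floors differ by at most $1$, and telescoping gives
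\begin{equation}\label{discrete}
\Big||X_i\cap K|-\int_Kf\Big|\le2\qquad\text{for every interval $K\subseteq[0,\infty)$.}
\end{equation}
The sets $X_1,\ldots,X_{c-1}$ are disjoint. Give colour $i$ to all of $Z_x$ if $x\in X_i$, and give colour $c$ to the rest of $Z$.

Suppose that $P$ is $k$-bad and that each part has $L$ vertices in $Z$. Write the range of $P$ as $\{u,\ldots,v-1\}$ and let $W:=[u,v)$. Since $kL/p\le|W|\le n$, we can choose $i\in\{1,\ldots,c-1\}$ with $n_{i-1}/p\le|W|\le n_i$. Let $t$ be the number of vertices of colour $i$ in each part. By \eqref{density}, $\int_Wf\ge k^{i/2}/(2^ipR)>2$, so $t\ge1$ by \eqref{discrete}.

We claim that every interval $K\subseteq W$ with $|K|\ge32pL$ satisfies
\begin{equation}\label{flat}
\frac{t}{16pL}\le\frac1{|K|}\int_Kf\le\frac{6pt}{L}\enspace.
\end{equation}
Let $K$ contain $\ell$ integers, so $|K|/2\le\ell\le2|K|$. The range of a part has at most $L$ elements. Thus any $2L$ consecutive integers in $W$ include the whole range of a part, and hence at least $t/p$ elements of $X_i$. It follows that $|X_i\cap K|\ge t\ell/(4pL)\ge4$. On the other hand, the ranges that meet $K$ lie within $\ell+2L\le2\ell$ columns, so they belong to at most $2p\ell/L$ parts. It follows that $|X_i\cap K|\le2pt\ell/L$. By \eqref{discrete}, $\int_Kf$ is between $\frac12|X_i\cap K|$ and $\frac32|X_i\cap K|$, which proves \eqref{flat}.

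Next we find a large node inside $W$. Note that $|W|>9$. Either $W$ meets exactly two roots, or it meets two or three children of the smallest node containing it. In both cases $W$ contains a prefix or suffix $W'$ of a node, with $|W'|\ge|W|/3$. Descend from that node through outer children on the side of $W'$, and stop at the first node $J\subseteq W'$. Each step divides the length by at most $3$, so $|J|\ge|W|/9>1$.

The middle child $M$ of $J$ has $|M|\ge\rho kL/(9p)\ge32pL$. By \eqref{flat}, $f(J)$ and $f(M)$ differ by a factor of at most $96p^2$. By construction they differ by a factor of $100p^2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{pathwidth}}\label{widths}

For the upper bound when $p\le k$, we repeatedly colour and delete a set of vertices whose removal lowers the pathwidth. This scheme is used for trees in \cite{ww} and for nonrepetitive colouring in \cite{djkw}.

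Let $G$ be connected and have a path decomposition $B_1,\ldots,B_M$ of width at most $p$, with $M\ge2$ and with no bag contained in another. Each \emph{separator} $S_t:=B_t\cap B_{t+1}$ has between $1$ and $p$ vertices, and the separators met by any path are consecutive. So any family of disjoint separators, in their natural order, is a $p$-column system. Lemma~\ref{largek} colours such a system when $k$ is large. The next lemma covers every $k\ge p$.

\begin{lem}\label{smallk}
If $k\ge p\ge2$ and $n\ge4$, then every column system formed by at most $n$ disjoint separators has a $k$-safe colouring with $O_p(\log\log n)$ colours.
\end{lem}

\begin{proof}
A $p$-safe colouring is also $k$-safe, so assume that $k=p$. Working greedily from left to right, give each vertex of $\bigcup_tS_t$ a \emph{label} in $\{1,\ldots,p\}$ so that no separator repeats a label.

Let $\beta:=25p^3$ and $q:=\beta^2$. Write integers in base $q$, with leading zeros and with the last digit in position $0$. For a positive integer $g$ and a digit $d$, let $\nu_{g,d}(y)$ count the occurrences of $d$ in positions $g,\ldots,2g-1$ of $y$. Define
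\[
Y_{g,d}:=\{y\in\Z_{\ge0}:(y\bmod q^g)<q^{\nu_{g,d}(y)}\}\enspace.
\]
Consider all triples $(g,d,\pi)$ in which $g\in\{1,2,4,\ldots\}$ is at most $\log n$, $d$ is a digit, and $\pi\in\{0,1\}$. Their number $Q$ is $O_p(\log\log n)$. Assign a different residue modulo $Q$ to each. If $x$ has the residue of $(g,d,\pi)$, then \emph{mark} column $x$ exactly when $\lfloor x/(Q\beta^\pi)\rfloor\in Y_{g,d}$. The colour of $v\in Z_x$ records the label of $v$, the residue of $x$ modulo $24p^2qQ$, and whether $x$ is marked. This uses $O_p(\log\log n)$ colours.

Suppose that a $p$-bad path has range $W$ and parts $P_1,\ldots,P_p$, each with $L$ vertices in $Z$. Let $I_j$ be the range of $P_j$, so $L/p\le|I_j|\le L$. We first show that
\begin{equation}\label{private}
\text{some $I_j\setminus I_{j'}$ contains an interval $K$ with $|K|\ge L/(4p)$.}
\end{equation}
Let $J:=\bigcap_jI_j$. If $J$ is empty, then two ranges are disjoint and \eqref{private} holds. Otherwise, all $p$ parts meet every separator from the first column of $J$ to the last. Each of these separators therefore consists of one vertex from each part. Two consecutive ones lie in a bag of size at most $p+1$, so they are equal or differ by the replacement of one vertex. In the latter case the old and new vertices have the same label and lie in the same part.

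Thus $P_1$ uses a single label in all the columns of $J$, and $P_2$ does not use this label there. Since $P_2$ must use it at least $|J|$ times in $Z$, we have $|I_2\setminus J|\ge|J|$, and so $|I_2\setminus J|\ge L/(2p)$. Let $K$ be the longer of the portions of $I_2$ on the two sides of $J$. Some range ends where $J$ does on that side, and so misses $K$. This proves \eqref{private}. In particular, $|W|\le pL\le4p^2|K|$.

If $|K|<6qQ$, then the elements of $W$ are distinct modulo $24p^2qQ$. So $P_j$ uses a colour that $P_{j'}$ does not, a contradiction.

Otherwise choose $i\ge1$ and $\pi\in\{0,1\}$ such that $u:=Q\beta^\pi q^i$ satisfies $6u\le|K|<6\beta u$. Let $g$ be the power of $2$ with $g\le i<2g$, and note that $g\le\log n$. Call $[zu,(z+1)u)$ the \emph{cell} with number $z$. For any digit $d$, the number of marked integers in this cell that have the residue of $(g,d,\pi)$ is
\begin{equation}\label{cells}
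\beta^\pi(2q-1)^{i-g}q^{\nu}\enspace,
\end{equation}
where $\nu$ counts the occurrences of $d$ among the last $2g-i$ digits of $z$. Indeed, each $y\in[zq^i,(z+1)q^i)$ arises from $\beta^\pi$ integers with that residue, and summing over each digit of $y$ in positions $g,\ldots,i-1$ gives a factor of $q+(q-1)$.

The interval $K$ contains at least five cells, and $W$ meets at most $24p^2\beta+2<q/p$ cells. The numbers $z$ of the latter cells have distinct last digits, and $\lfloor z/q\rfloor$ takes at most two consecutive values. At most four digits occur in the positions where two consecutive integers differ. So we can choose a cell in $K$ whose last digit $d$ is none of those four.

For this $d$, the count \eqref{cells} has a common value $N>0$ on all other cells that meet $W$, and it equals $qN$ on the chosen cell. Hence $P_j$ has at least $qN$ vertices in marked columns with the residue of $(g,d,\pi)$. But $P_{j'}$ misses the chosen cell, so it has fewer than $p\cdot(q/p)N$ such vertices. This is a contradiction.
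\end{proof}

One more unit of pathwidth allows $k$ parts with nearly the same range to trade vertices. Let $H_{n,k}$ be the graph on $\{1,\ldots,n\}$ in which two vertices are adjacent if they differ by at most $k+1$. Its pathwidth is at most $k+1$. The next proof takes three ideas from \cite{cdm}: comparing prefix histograms by their residues, passing to a subinterval to discard colours, and using a path that doubles back.

\begin{lem}\label{wide}
For each $k\ge2$ there exists $T$ such that $\afcn_k(H_{n,k})>c$ whenever $n\ge(kT)^c$.
\end{lem}

\begin{proof}
Let $T\ge8$ be sufficiently large in terms of $k$, and fix a $c$-colouring. There is a set $A\subseteq\{0,\ldots,n\}$ with $|A|>T^c$ such that the prefixes with lengths in $A$ have the same histogram modulo $k$. Choose $u\le v$ in $A$ to maximize $|A\cap[u,v]|\,T^{-m}$, where $m$ is the number of colours used on $I:=\{u+1,\ldots,v\}$. The maximum exceeds $1$, so $I$ is non-empty. Let $\Xi$ be the set of its $m$ colours. Each occurs on $I$ a multiple of $k$ times.

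For $\emptyset\ne S\subsetneq\Xi$, let $\partial S$ be the set of pairs $\{x,x+1\}\subseteq I$ in which exactly one vertex has its colour in $S$. We claim that
\begin{equation}\label{cuts}
\sum_{\emptyset\ne S\subsetneq\Xi}\frac1{|\partial S|}\le\frac8T\enspace.
\end{equation}
Fix a colour in $\Xi$, and list the non-empty sets that avoid it as $S_1,S_2,\ldots$, in non-decreasing order of $|\partial S|$. If $2^{s-1}\le\ell<2^s$, then $s$ of the sets $S_1,\ldots,S_\ell$ have linearly independent indicator vectors over $\mathbb F_2$. Their Venn diagram divides $\Xi$ into at least $s+1$ non-empty regions, each with at most $m-s$ colours.

Cut $I$ between the two vertices of every pair in $\partial S$, for each of these $s$ sets $S$. This leaves at most $s|\partial S_\ell|+1$ pieces $\{u'+1,\ldots,v'\}$, each coloured from one region. The intervals $[u',v']$ cover $[u,v]$. By the choice of $u$ and $v$, each contains at most a fraction $T^{-s}$ of $A\cap[u,v]$. So $s|\partial S_\ell|+1\ge T^s$, and hence $|\partial S_\ell|\ge(T/2)^s$. Counting complements too, the sum in \eqref{cuts} is at most $\sum_{s\ge1}2^s(2/T)^s\le8/T$, as claimed.

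We now label $I$ at random. Shift $I$ so that it starts at $1$. It is then a union of \emph{rows} $\{ik+1,\ldots,ik+k\}$. Row $i$, for $i\in\Z$, receives the labels $\pi_i(1),\ldots,\pi_i(k)$ in order, where $\pi_i$ is a permutation of $\{1,\ldots,k\}$ chosen as follows. Let $B:=k^2$. For each permutation $\omega$, fix a sequence $\mathrm{id}=\omega_0,\ldots,\omega_B=\omega$ in which each step does nothing or exchanges two adjacent entries. Use the constant sequence when $\omega=\mathrm{id}$. Choose the permutations $\pi_{tB}$, $t\in\Z$, independently and uniformly. For $0<i<B$, put $\pi_{tB+i}:=\pi_{tB}\circ\omega_i$, where $\omega:=\pi_{tB}^{-1}\circ\pi_{(t+1)B}$. Every $\pi_i$ is uniformly distributed, and successive occurrences of any label are at most $k+1$ apart.

Also, \emph{flag} each integer independently with probability $1/2$. A pair $\{x,x+1\}\subseteq I$ is \emph{active} if $x$ is the only flagged integer in $[x-k-1,x+k+1]$ and all rows meeting this interval have the same permutation. Active pairs are disjoint.

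Suppose we exchange the two labels in each of some set of active pairs. A label that moves had its previous and next occurrences at distance exactly $k$, and those do not move. So each label class in $I$ is still a path in $H_{n,k}$. It starts among the first $k+1$ vertices of $I$ and ends among the last $k+1$. Traversed alternately forwards and backwards, the $k$ classes therefore form a single path. It remains to find exchanges that make their histograms equal.

Fix a label $a<k$ and a set $\emptyset\ne S\subsetneq\Xi$. An \emph{$S$-vertex} is a vertex of $I$ with colour in $S$. Let $\Delta_a(S)$ be the number of $S$-vertices labelled $a$, minus $1/k$ times the number of all $S$-vertices. This is an integer. Let $\Gamma_a(S)$ count the active pairs in $\partial S$ whose $S$-vertex is labelled $a$ and whose other vertex is labelled $k$.

Each row contributes to $\Delta_a(S)$ a term in $[-1,1]$ with mean $0$, and this term vanishes unless the row contains a pair of $\partial S$. Each pair of $\partial S$ is counted by $\Gamma_a(S)$ with probability at least some $\gamma=\gamma(k)>0$, because this can be forced by prescribing $O_k(1)$ flags and $O_k(1)$ of the permutations $\pi_{tB}$. So $\Gamma_a(S)-\Delta_a(S)$ has mean at least $\gamma|\partial S|$. It is a sum of at most $2|\partial S|$ bounded terms, each independent of all but $O_k(1)$ others, so its variance is $O_k(|\partial S|)$. Chebyshev's inequality gives
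\[
\Pr[\Gamma_a(S)<\Delta_a(S)]=O_k(1/|\partial S|)\enspace.
\]
By \eqref{cuts} and the choice of $T$, some outcome has $\Delta_a(S)\le\Gamma_a(S)$ for all $a<k$ and all $S$. Fix such an outcome.

For each $a<k$, form a network on $\Xi$ with one unit-capacity arc for each active pair labelled $a$ and $k$. Direct this arc from the colour of the vertex labelled $a$ to the colour of the vertex labelled $k$. The supply at a colour is its excess in class $a$ over a $1/k$ share. The supplies are integers with sum $0$. Each set $S$ has supply $\Delta_a(S)$ and outgoing capacity $\Gamma_a(S)$. By the max-flow min-cut theorem, some integral flow has these supplies as its net outflows.

Exchanging labels on the pairs that carry flow gives class $a$ exactly a $1/k$ share of every colour. Different values of $a$ use different pairs, so we can do this for all $a<k$ at once. Class $k$ then has a $1/k$ share of every colour as well, and the resulting path is a $k$-anagram.
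\end{proof}

\begin{proof}[Proof of Theorem~\ref{pathwidth}]
Suppose that $p>k$. Lemma~\ref{wide} gives the lower bound. The upper bound is folklore (see \cite{cdm}): remove a bag that leaves components with at most $n/2$ vertices, give its vertices their own colours, and recurse. This uses $O(p\log n)$ colours, and every path has a colour that appears on it exactly once.

Suppose that $p\le k$. The lower bound follows from Theorem~\ref{main}(a) applied to $G_{\lfloor n/2\rfloor}$. For the upper bound, every system of at most $n$ disjoint separators has a $k$-safe colouring with $c=O_p(1+\log_k\log n)$ colours. If $k\ge(100p^2)^6$, this is Lemma~\ref{largek} with $c=2+\lceil2\log_k\log n\rceil$. For smaller $k$ it is Lemma~\ref{smallk}.

We show by induction on $p'\le p$ that every graph $G$ with at most $n$ vertices and pathwidth at most $p'$ has $\afcn_k(G)\le p+1+p'c$. We may assume that $G$ is connected and has more than $p+1$ vertices; in particular, $p'\ge1$. Take a path decomposition of width at most $p'$ with no bag contained in another. Let $Z$ be the union of a maximal family of disjoint separators. Then $Z$ meets every separator, and hence every bag, so $G-Z$ has pathwidth at most $p'-1$.

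Colour $G-Z$ by induction, and give $Z$ a $k$-safe colouring with $c$ new colours. A path spelling a $k$-anagram cannot avoid $Z$, by induction. It cannot meet $Z$ either, since it would then be $k$-bad.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{keyproof}

As in \cite{bcdm}, we work in a binary tree of intervals. We use a potential function of the kind found in regularity lemmas for strings \cite{app}, and maximize it separately for each rank.

\begin{proof}[Proof of Lemma~\ref{key}]
Write $k=2^\kappa$, and let $\eta:=\epsilon/12$ and $\delta:=\eta^2/(48k)$. Take a string of length $n$ in which every interval of length $2k$ has rank at least $2$, and suppose that the desired intervals do not exist. We will bound $n$. Repeatedly halve the interval $\{1,\ldots,2^{\lfloor\log n\rfloor}\}$ to form a complete binary tree. A node $I$ has height $h(I)=\log|I|$.

For a sign vector $\sigma$, let
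\[
w_\sigma(I):=2\|\sigma\|_I+\sigma\cdot z(I)\enspace.
\]
This is additive over disjoint intervals, and $\|\sigma\|_I\le w_\sigma(I)\le3\|\sigma\|_I\le12|I|$. It depends only on the linear function that $\sigma$ induces on $\spn(I)$, and it is at least $1$ if that function is non-zero. Let $F(I)$ be the set of distinct non-zero functions induced on $\spn(I)$ by sign vectors. Define
\[
D_\sigma(I):=\ln\frac{12|I|}{w_\sigma(I)}\quad\text{for $\sigma\in F(I)$},\qquad\text{and}\qquad\Phi(I):=\sum_{\sigma\in F(I)}D_\sigma(I)\enspace.
\]
Then $0\le D_\sigma(I)\le h(I)+3$. The inner product of a sign vector and a short vector has only five possible values, so $|F(I)|<5^r$ if $I$ has rank $r$. For the same reason, if $J\subseteq I$ has rank $r-d$, then each linear function on $\spn(J)$ has at most $5^d$ extensions in $F(I)$.

Let $M_r$ be the maximum of $\Phi(I)+h(I)$ over the nodes of rank $r$, or $0$ if there are none. Nodes of rank $1$ have height at most $\kappa$, so $M_1\le4(\kappa+3)+\kappa\le17\kappa$. Let $t_r:=2\kappa+\lceil r\log(1/\epsilon)\rceil$. We will show that
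\begin{equation}\label{recurrence}
\delta M_r\le\max_{1\le d<r}6^dM_{r-d}+6^r(t_r+3)\qquad\text{for each $r\ge2$.}
\end{equation}

To see that this suffices, choose $A_0=A_0(\epsilon)$ such that $6^r(t_r+3)\le A_0\kappa12^{r-2}$ for all $r\ge2$ and $\kappa\ge1$. Let $A:=48\eta^{-2}(102+A_0)$. Then $M_r\le17\kappa(Ak)^{r-1}$ by induction on $r$, since \eqref{recurrence} and the inductive hypothesis give
\[
M_r\le48\eta^{-2}k\,(102+A_0)\,\kappa(Ak)^{r-2}=\kappa(Ak)^{r-1}\enspace.
\]
The root has rank at most $c$, so $\log n<18\kappa(Ak)^{c-1}\le\kappa(18Ak)^{c-1}$. The lemma therefore holds with $C_0:=18A$.

We turn to \eqref{recurrence}. Assume that some node has rank $r$, write $t:=t_r$, and choose a node $U$ of rank $r$ that maximizes $\Psi(U):=\Phi(U)+\delta h(U)$. Then $\delta M_r\le\Psi(U)$. Depths are measured from $U$ in what follows.

If $h(U)<t$, then $\Psi(U)\le5^r(t+3)+t\le6^r(t+3)$, and \eqref{recurrence} holds.

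Suppose next that a descendant $J$ of $U$ at depth at most $t$ has rank $r-d<r$. If $\sigma\in F(U)$ is non-zero on $\spn(J)$, then $D_\sigma(U)\le D_\sigma(J)+t$, because $w_\sigma(U)\ge w_\sigma(J)$. At most $5^d$ elements of $F(U)$ vanish on $\spn(J)$, and each of them has $D_\sigma(U)\le h(J)+t+3$. Hence
\[
\Psi(U)\le5^d(\Phi(J)+h(J))+5^r(t+3)+h(J)+t\le6^dM_{r-d}+6^r(t+3)\enspace,
\]
and \eqref{recurrence} holds again.

In the remaining case, $h(U)\ge t$ and all descendants of $U$ down to depth $t$ have the same span as $U$. We rule this out by finding the desired intervals. For a node $J$ at depth less than $2\kappa$ and for $\sigma\in F(U)$, write the values of $w_\sigma$ on the two children of $J$ as $(1\pm\theta_\sigma(J))w_\sigma(J)/2$, with $0\le\theta_\sigma(J)<1$. The average of $D_\sigma$ over these children exceeds $D_\sigma(J)$ by
\[
-\tfrac12\ln\left(1-\theta_\sigma(J)^2\right)\ge\tfrac12\theta_\sigma(J)^2\enspace.
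\]
Let $\theta(J):=\max_\sigma\theta_\sigma(J)$, and let $q_m$ be the average of $\theta(J)^2$ at depth $m$. The average of $\Phi$ at depth $2\kappa$ is at least $\Phi(U)+\frac12\sum_{m<2\kappa}q_m$. By the choice of $U$, it is at most $\Phi(U)+2\kappa\delta$. Therefore
\begin{equation}\label{energy}
\sum_{m=0}^{2\kappa-1}q_m\le4\kappa\delta\enspace.
\end{equation}

For a node $I$ at depth less than $\kappa$, let $\mathcal L_j(I)$ be the set of the $2^j$ nodes that lie $j$ levels below $I$, and let
\[
E(I):=\sum_{j=0}^{\kappa-1}(\kappa-j)^2\sum_{J\in\mathcal L_j(I)}\theta(J)^2\enspace.
\]
Pick $m\in\{0,\ldots,\kappa-1\}$ uniformly, and then a uniform node $I$ at depth $m$. By \eqref{energy}, the expected value of $E(I)$ is
\[
\sum_{j=0}^{\kappa-1}(\kappa-j)^22^j\cdot\frac1\kappa\sum_{m=0}^{\kappa-1}q_{m+j}\le4\delta k\sum_{i\ge1}i^22^{-i}=24\delta k=\frac{\eta^2}2\enspace.
\]
Fix $I$ with $E(I)\le\eta^2/2$, and let $I_1,\ldots,I_k$ be the nodes of $\mathcal L_\kappa(I)$, in order.

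Each $I_j$ has depth less than $2\kappa$, so $\epsilon^r|I_j|\ge2\cdot2^{-t}|U|\ge2$. Thus $|I_j|$ is even. Moreover, any subinterval of $I_j$ of length at least $\epsilon^r|I_j|$ contains a node at depth $t$, and so has rank $r$. This proves (B1).

Let $I=J_0,J_1,\ldots,J_\kappa=I_j$ be the path in the tree from $I$ to $I_j$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=0}^{\kappa-1}\theta(J_i)\le\Big(E(I)\sum_{i\ge1}i^{-2}\Big)^{1/2}\le\eta\enspace.
\]
So, for every sign vector $\sigma$ and every $j$, the value $w_\sigma(I_j)$ lies between $(1-\eta)w_\sigma(I)/k$ and $e^\eta w_\sigma(I)/k\le(1+2\eta)w_\sigma(I)/k$. (All these values are $0$ if $\sigma$ is orthogonal to $\spn(U)$.) Consequently,
\[
|w_\sigma(I_1)-w_\sigma(I_j)|\le\frac{3\eta}{1-\eta}\,w_\sigma(I_j)\le12\eta\|\sigma\|_{I_j}=\epsilon\|\sigma\|_{I_j}\enspace.
\]
Since $\sigma\cdot z(J)=\frac12(w_\sigma(J)-w_{-\sigma}(J))$ for every interval $J$, we obtain $\sigma\cdot(z(I_1)-z(I_j))\le\epsilon\|\sigma\|_{I_j}$. Lemma~\ref{signs} now gives (B2). This contradicts the assumption that no such intervals exist, and so proves \eqref{recurrence}.
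\end{proof}

\section{Reflections}\label{reflections}

The two halves of Theorem~\ref{main} agree for a simple reason. In Lemma~\ref{key}, avoiding balance raises the potential by $\Omega(1/k)$ per level, so each colour can multiply $\log n$ by only $O(k)$. In Lemma~\ref{largek}, dense and sparse middle intervals alternate, so the logarithm of the density drifts by only $O(1/k)$ per level. Each colour then does multiply $\log n$ by $\Omega(k)$.

We have not optimized the constant $C$, and these arguments do not give the exact leading constant for any fixed $k$. Does $\afcn_k(G_n)/\log\log n$ converge as $n\to\infty$? For large $k$, Theorem~\ref{main} places all its limit points between $1/\log(Ck)$ and $1/\log(k/C)$. We also leave open the correct dependence on $p$ of the constants in Theorem~\ref{pathwidth}.

\end{document}
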